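# The spectral book theorem at every Turán threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Ning proved sharp spectral lower bounds on the booksize of a graph above the Mantel threshold. We strengthen their theorem in two ways. First, we extend it, with sharp constants, to every Turán threshold: if a graph has $m$ edges and spectral radius $\lambda$ with $\lambda^2>(1-\frac1r)2m$, then some $r$-clique has at least $\lambda-\frac{r-1}{r+1}\cdot\frac{2m}{\lambda}$ common neighbours. Second, we improve their bound for ordinary books at every non-Turán density above $2/3$, by a term that is optimal up to an absolute constant factor. The matching construction disproves a conjecture of Falgas-Ravry, Markström and Zhao.

## 1. Introduction

Throughout, $G$ is a graph with $n$ vertices, $m\ge1$ edges, adjacency matrix $A$ and spectral radius $\lambda$. Let $b_r(G)$ be the largest number of common neighbours of an $r$-clique, or $0$ if there is no $r$-clique. Thus $b_2=\operatorname{bk}$ is the booksize, and $b_r$ is the size of the largest generalized book $K_r\vee\overline{K_k}$ in $G$. We write $T_{n,r}$ for the Turán graph.

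The letter $\nu$ denotes **any real number with $\nu\ge 2m/\lambda$**. The choice $\nu=2m/\lambda$ gives edge-spectral statements. The choice $\nu=n$, allowed because $\lambda\ge2m/n$, gives vertex-spectral statements.

### Previous results

Edwards, and independently Khadžiivanov and Nikiforov, proved that $m>n^2/4$ forces $\operatorname{bk}(G)>n/6$; see [1]. Zhao, You, Zeng and Zhang [13] proved that $\lambda^2>m$ forces $\operatorname{bk}(G)>\lambda/3$. The best known spectral bounds are those of Li, Liu and Ning [8]:

$$\operatorname{bk}(G)\ge\lambda-\frac\nu3\qquad\text{if }\lambda>\frac\nu2,\tag{1}$$

$$\operatorname{bk}(G)\ge2\lambda-\nu\qquad\text{always}.\tag{2}$$

They deduced that $\lambda\ge\lambda(T_{n,2})$ and $G\ne T_{n,2}$ imply $\operatorname{bk}(G)\ge\max\{\lambda/3,\ \lambda-n/3,\ 2\lambda-n\}$.

For $r\ge3$, the theorems on joints of Erdős [4] and of Bollobás and Nikiforov [2] imply that $m>e(T_{n,r})$ forces $b_r(G)=\Omega_r(n)$. Li, Liu and Zhang [9, Theorem 1.4] proved that $\lambda^2>(1-\frac1r)2m$ forces $b_r(G)=\Omega_r(\sqrt m)$. To our knowledge, the optimal constant was not known for any $r\ge3$ in either setting.

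### Sharp bounds at every threshold

Inequalities (1) and (2) are the case $r=2$ of parts (a) and (b) below.

**Theorem 1.** *Let $r\ge3$.*

*(a) If $\lambda>(1-\frac1r)\nu$, then*
$$b_r(G)\ \ge\ \lambda-\frac{r-1}{r+1}\,\nu\ >\ \frac{\lambda}{r+1}.$$

*(b) Every graph satisfies $b_r(G)\ge r\lambda-(r-1)\nu$.*

*(c) In (a), suppose that $\nu=2m/\lambda$ and that $G$ has no isolated vertex. The first inequality is an equality if and only if $G$ is regular, all $r$-cliques have the same number of common neighbours, and every vertex has $r-1$ or $r$ neighbours in every $(r+1)$-clique.*

In particular, $\lambda^2>(1-\frac1r)2m$ forces $b_r(G)>\frac1{r+1}\sqrt{(1-\frac1r)2m}$. Section 4 shows that this constant is optimal for every $r$. For odd $r$, the bound in (a) is attained at every rational density $\lambda/\nu\in(\frac{r-1}r,\frac r{r+1}]$.

Put
$$c_r=\frac{r-1}{r(r+1)},\qquad\text{so that } c_2=\frac16 .$$

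**Theorem 2.** *Let $r\ge2$, $n\ge r^2$ and $G\neq T_{n,r}$. If $\lambda\ge\lambda(T_{n,r})$ or $m\ge e(T_{n,r})$, then*
$$b_r(G)\ \ge\ \max\Big\{c_rn,\ \ \frac{\lambda}{r+1},\ \ \lambda-\frac{r-1}{r+1}n,\ \ r\lambda-(r-1)n\Big\}.$$
*If $\lambda>\lambda(T_{n,r})$ or $m>e(T_{n,r})$, then $b_r(G)\ge\lfloor c_rn\rfloor+1$. For every $r$, this last bound is attained for infinitely many $n$.*

We derive Theorem 2 from a stability statement with linear error terms.

**Proposition 3.** *Let $r\ge2$, $\delta\in\mathbb R$ and $\lambda\ge(1-\frac1r-\delta)n$. Then either $b_r(G)\ge(c_r-\delta)n$, or $G$ has a $K_{r+1}$-free induced subgraph on at least $(1-\delta/c_r)n$ vertices.*

### A stronger bound for ordinary books

The examples in [8] attain (1) for a dense set of ratios $\lambda/\nu$ in $(\frac12,\frac23]$. Above $\frac23$ the better bound is (2), which is attained only at the Turán densities $1-1/r$. We determine the order of its error at every other density in this range.

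Since $\lambda^2<2m$, we have $\lambda<\nu$. If $\lambda>2\nu/3$, there are therefore a unique integer $r\ge3$ and a unique $\tau\in(0,1]$ such that
$$\frac\lambda\nu=1-p,\qquad p=\frac1{r+\tau}.$$
Define
$$g=g(r,\tau)=\frac{(1-\tau)\left(\sqrt\tau+1/r\right)}{r^3}.$$

**Theorem 4.** *(a) If $\lambda>2\nu/3$, then*
$$\operatorname{bk}(G)\ \ge\ 2\lambda-\nu+\frac{g}{2000}\,\nu .$$

*(b) For all $r\ge3$ and $0<\tau<1$, there is a sequence of graphs with $n\to\infty$, $\lambda=(1-p+o(1))n$ and*
$$\operatorname{bk}(G)\le2\lambda-n+(144g+o(1))n.$$

So the guaranteed booksize jumps by $\Theta(n/r^4)$ as $\lambda/n$ passes $1-1/r$. We have not optimized the absolute constants, and we do not determine the exact extremal function for ordinary books.

Erdős, Faudree and Győri [5] conjectured that certain blow-ups of tensor products of complete graphs minimize the booksize for a given minimum degree. Falgas-Ravry, Markström and Zhao [7, §4.1] conjectured that the same holds for a given number of edges. For integers $s>r^2$, their conjecture asserts that
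$$2m\ge\frac r{r+1}\cdot\frac{s-1}s\,n^2\quad\Longrightarrow\quad\operatorname{bk}(G)\ge\frac{r-1}{r+1}\cdot\frac{s-2}s\,n .\tag{3}$$
This would give jumps of order $n/r^3$.

**Proposition 5.** *For $r=4$ and $s=17$, implication (3) fails for arbitrarily large $n$.*

### Tools and notation

For a vector $y$ and a vertex set $U$, write $y(U)=\sum_{v\in U}y_v$. We write $N(U)$ for the **common** neighbourhood of $U$. Besides Turán's theorem and the Perron–Frobenius theorem, we use two known results.

* **Motzkin–Straus [10].** If $y\ge0$ and the support of $y$ induces a $K_{r+1}$-free graph, then $y^{\mathsf T}Ay\le(1-\frac1r)\|y\|_1^2$.
* **Nikiforov [12].** If $G$ is $K_{r+1}$-free and $G\ne T_{n,r}$, then $\lambda<\lambda(T_{n,r})$.

Our main tool is the Motzkin–Straus program with a diagonal penalty. Adding a positive multiple of the identity to that program is a known device, due to Bomze [3]. We instead subtract a multiple of the identity matched to the booksize.

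## 2. The penalized program

For $\kappa\ge0$, let
$$\mu_\kappa=\max\big\{y^{\mathsf T}Ay-\kappa\|y\|_2^2:\ y\ge0,\ \|y\|_1=1\big\}.$$
At a maximizer $y$, the partial derivatives in the coordinates of the support are all equal. Averaging them with weights $y_v$ gives
$$(Ay)_v=\mu_\kappa+\kappa y_v\qquad\text{whenever }y_v>0.\tag{4}$$

**Lemma 6.** *Let $r\ge2$, and let $y$ be a maximizer for $\mu_\kappa$, with support $S$.*

*(i) If $\kappa\ge b_r(G)$ and $G[S]$ contains $K_{r+1}$, then $\mu_\kappa\le\frac{r-1}{r+1}$.*

*(ii) If $\kappa\ge b_r(G)/r$, then $\mu_\kappa\le\frac{r-1}r$.*

*Proof.* (i) Choose an $(r+1)$-clique $Q\subseteq S$ maximizing $y(Q)$. If $v\in Q$ and $w\in N(Q-v)$, then $y_w\le y_v$. Otherwise $w\in S$, and $Q-v+w$ would be a heavier clique. Hence
$$y(N(Q-v))\le b_r(G)\,y_v\le\kappa y_v .$$

Every vertex $w$ satisfies
$$|N(w)\cap Q|\le r-1+\big|\{v\in Q:\ w\in N(Q-v)\}\big|.\tag{5}$$
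Indeed, the last term is $0$, $1$ or $r+1$ according as the left side is at most $r-1$, equal to $r$, or equal to $r+1$. In particular, (5) is an equality exactly when its left side is $r-1$ or $r$.

Multiply (5) by $y_w$ and sum over $w$. By (4),
$$(r+1)\mu_\kappa+\kappa y(Q)=\sum_{v\in Q}(Ay)_v\le r-1+\sum_{v\in Q}y(N(Q-v))\le r-1+\kappa y(Q).$$

(ii) If $G[S]$ has no $r$-clique, apply the Motzkin–Straus theorem. Otherwise choose an $r$-clique $R\subseteq S$ maximizing $y(R)$. As in (i), every $w\in N(R)$ has $y_w\le\min_{v\in R}y_v\le y(R)/r$. Thus $y(N(R))\le\kappa y(R)$, and
$$r\mu_\kappa+\kappa y(R)=\sum_{v\in R}(Ay)_v\le r-1+y(N(R))\le r-1+\kappa y(R).\qquad\square$$

The next lemma bounds $\mu_\kappa$ from below without reference to $n$. The idea is to cut the Perron vector at a suitable height. The top part is a test vector for $\mu_\kappa$, and the bottom part gives a lower bound on $m$.

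**Lemma 7.** *If $\kappa\ge0$ and $\lambda(\lambda-\kappa)\ge m$, then*
$$\mu_\kappa\ge\frac{\lambda(\lambda-\kappa)}{2m}.$$
*If equality holds, $\kappa>0$, and $G$ has no isolated vertex, then $G$ is regular.*

*Proof.* The hypothesis gives $\kappa<\lambda$. Let $x\ge0$ be an eigenvector for $\lambda$ with $\|x\|_2=1$. Since $\operatorname{tr}A^2=2m$, every eigenvalue $\sigma$ of $A$ on $x^\perp$ satisfies
$$\sigma^2\le2m-\lambda^2\le(\lambda-\kappa)^2-\kappa^2 .$$
Therefore the matrix
$$B=A+(\lambda-\kappa)I-(2\lambda-\kappa)xx^{\mathsf T}$$
is positive semidefinite. If $\kappa>0$, its kernel is spanned by $x$.

For $h\ge0$, write $x=z+w$, where $w_v=\min\{x_v,h\}$. As $h$ increases from $0$, the inner product $x\cdot z$ decreases continuously from $1$ to $0$. So we can choose $h>0$ with
$$x\cdot z=\frac{\lambda}{2\lambda-\kappa},\qquad x\cdot w=\frac{\lambda-\kappa}{2\lambda-\kappa}.$$
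Then $z\ge0$ and $z\ne0$. Also $z\cdot w=h\|z\|_1$, because $w_v=h$ wherever $z_v>0$.

From $z^{\mathsf T}Bz\ge0$ we obtain
$$\begin{aligned}\mu_\kappa\|z\|_1^2\ \ge\ z^{\mathsf T}Az-\kappa\|z\|_2^2\ &\ge\ (2\lambda-\kappa)(x\cdot z)^2-\lambda\|z\|_2^2\\&=\ \lambda\,(x-z)\cdot z\ =\ \lambda h\|z\|_1 .\end{aligned}$$
From $w^{\mathsf T}Bw\ge0$ we obtain
$$\begin{aligned}2mh^2\ \ge\ w^{\mathsf T}Aw\ &\ge\ (2\lambda-\kappa)(x\cdot w)^2-(\lambda-\kappa)\|w\|_2^2\\&=\ (\lambda-\kappa)\,(x-w)\cdot w\ =\ (\lambda-\kappa)h\|z\|_1 .\end{aligned}$$
Multiplying the two inequalities gives $2m\mu_\kappa\ge\lambda(\lambda-\kappa)$.

Suppose that equality holds, that $\kappa>0$, and that $G$ has no isolated vertex. Then $w^{\mathsf T}Aw=2mh^2$, so $w_v=h$ for every $v$. Also $w^{\mathsf T}Bw=0$, so $w$ is a multiple of $x$. Thus a constant vector is an eigenvector, and $G$ is regular. $\square$

## 3. Generalized books

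**Proof of Theorem 1.** (a) The second inequality is a rearrangement of the hypothesis. For the first, put $\kappa=b_r(G)$ and suppose that $\kappa\le\lambda-\frac{r-1}{r+1}\nu$. We show that equality must hold.

Since $r\ge3$, we have $\lambda(\lambda-\kappa)\ge\lambda\nu/2\ge m$. Lemma 7 gives
$$\mu_\kappa\ \ge\ \frac{\lambda(\lambda-\kappa)}{2m}\ \ge\ \frac{\lambda-\kappa}{\nu}\ \ge\ \frac{r-1}{r+1}.\tag{6}$$
Let $y$ be a maximizer. Since $\|y\|_2^2\ge y^{\mathsf T}Ay/\lambda$,
$$\Big(1-\frac\kappa\lambda\Big)y^{\mathsf T}Ay\ \ge\ \mu_\kappa\ \ge\ \Big(1-\frac\kappa\lambda\Big)\frac\lambda\nu .$$
Hence $y^{\mathsf T}Ay\ge\lambda/\nu>1-\frac1r$. By the Motzkin–Straus theorem, the support of $y$ contains $K_{r+1}$; in particular $\kappa>0$. Lemma 6(i) now gives $\mu_\kappa\le\frac{r-1}{r+1}$. So equality holds throughout (6), which proves (a).

(b) This argument works for all $r\ge2$. Put $\kappa=b_r(G)/r$. If (b) fails, then $\lambda-\kappa>\frac{r-1}r\nu\ge\nu/2$. Lemma 7 gives $\mu_\kappa\ge(\lambda-\kappa)/\nu>\frac{r-1}r$, contradicting Lemma 6(ii).

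(c) Equality in (a) forces equality in (6), so $G$ is regular by Lemma 7. We may therefore assume that $G$ is regular. Its degree is $\lambda$, and $\nu=n$.

Since $\lambda>(1-\frac1r)n$, any set of at most $r$ vertices has a common neighbour. So $r$-cliques exist, and each lies in an $(r+1)$-clique. For any $(r+1)$-clique $Q$, summing (5) over all $w$ gives
$$(r+1)\lambda\le(r-1)n+\sum_{v\in Q}|N(Q-v)|\le(r-1)n+(r+1)b_r(G).$$
Equality in (a) holds if and only if both inequalities are equalities for every $Q$. These are the stated conditions. $\square$

**Proof of Proposition 3.** Suppose that $b_r(G)<(c_r-\delta)n$, and take any $\kappa$ strictly between these two numbers. Since $1-\frac1r-c_r=\frac{r-1}{r+1}$, we have $\lambda-\kappa>\frac{r-1}{r+1}n$. Testing with a nonnegative eigenvector $x$ for $\lambda$ with $\|x\|_1=1$ gives
$$\mu_\kappa\ge(\lambda-\kappa)\|x\|_2^2\ge\frac{\lambda-\kappa}n>\frac{r-1}{r+1}.$$
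By Lemma 6(i), the support of a maximizer $y$ is $K_{r+1}$-free.

Let $n'$ be the largest order of a $K_{r+1}$-free induced subgraph. Then $\|y\|_2^2\ge1/n'$, and the Motzkin–Straus theorem gives
$$1-\frac1r-\delta-\frac\kappa n\ \le\ \mu_\kappa\ \le\ 1-\frac1r-\frac\kappa{n'} .$$
Letting $\kappa\to(c_r-\delta)n$ yields $(c_r-\delta)n/n'\le c_r$, as required. $\square$

**Proof of Theorem 2.** By Nikiforov's theorem or Turán's theorem, $G$ contains $K_{r+1}$. Let $s\in\{0,\dots,r-1\}$ be the residue of $n$ modulo $r$, and define $\delta$ by $\lambda=(1-\frac1r-\delta)n$. Under either hypothesis,
$$\lambda\ge\frac{2e(T_{n,r})}n=\Big(1-\frac1r\Big)n-\frac{s(r-s)}{rn}.$$
Since $n\ge r^2>s(r+1)$, it follows that
$$\delta n\le\frac{s(r-s)}{rn}<\frac{r-s}{r(r+1)}.\tag{7}$$

This gives $\delta n<c_r$: use the first inequality if $s=0$, and both if $s\ge1$. The second alternative of Proposition 3 would then make $G$ itself $K_{r+1}$-free. Hence
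$$b_r(G)\ge(c_r-\delta)n=\lambda-\frac{r-1}{r+1}n.\tag{8}$$

By (7) and (8), the integer $(r-1)n-r(r+1)b_r(G)$ is less than $r-s$. It is congruent to $-s$ modulo $r$, so it is at most $-s$. Thus $b_r(G)\ge c_rn$, with strict inequality if $s>0$.

If $s=0$ and one of the hypotheses is strict, then $\delta<0$, and (8) gives $b_r(G)>c_rn$. So a strict hypothesis always gives $b_r(G)\ge\lfloor c_rn\rfloor+1$.

The bound $\lambda/(r+1)$ follows from the identity
$$\frac\lambda{r+1}=\frac r{r+1}\,c_rn+\frac1{r+1}\Big(\lambda-\frac{r-1}{r+1}n\Big).$$
The last bound in the maximum is Theorem 1(b), which we proved for all $r\ge2$. Sharpness is shown in the next section. $\square$

## 4. Sharpness of Theorems 1 and 2

**Tensor products.** We use graphs introduced in [5, 6] for ordinary books. Let $s\ge r^2$. Take classes $V_{ij}$ of size $t$ for $1\le i\le r+1$ and $1\le j\le s$. Join $V_{ij}$ completely to $V_{i'j'}$ when $i\ne i'$ and $j\ne j'$.

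The graph has order $n_0=(r+1)st$ and is regular of degree $d=r(s-1)t$. The common neighbourhood of an $r$-clique consists of $s-r$ classes in the unused row. Hence
$$b_r=(s-r)t=d-\frac{r-1}{r+1}n_0 .$$
For $s>r^2$ we have $d>(1-\frac1r)n_0$, so Theorem 1(a) is attained.

**The threshold.** For $s=r^2$ we have $d=(1-\frac1r)n_0$. Add one vertex to each class $V_{ii}$, $1\le i\le r+1$. The new graph has $n=n_0+r+1$ and
$$2m=dn_0+2(r+1)d+r(r+1)=\Big(1-\frac1r\Big)n^2+\frac{r+1}r .$$
So $m>e(T_{n,r})$, $\lambda>\lambda(T_{n,r})$ and $\lambda^2>(1-\frac1r)2m$. Each row has gained just one vertex, so
$$b_r\le(r^2-r)t+1=\lfloor c_rn\rfloor+1 .$$
This proves the last assertion of Theorem 2. Letting $t\to\infty$ shows that the constants in $\lambda/(r+1)$ and $\frac1{r+1}\sqrt{(1-\frac1r)2m}$ are optimal.

**All densities for odd $r$.** Let $k,b$ be integers with $\frac{r-1}rk<b\le k$. Let $F$ be a $b$-regular bipartite graph with parts of size $k$, and take the join of $(r+1)/2$ copies of $F$. It has order $n=(r+1)k$ and is regular of degree $\lambda=(r-1)k+b$.

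An $r$-clique consists of one vertex in one copy and an edge in every other copy. So $b_r=b=\lambda-\frac{r-1}{r+1}n$. The ratio $\lambda/n$ takes every rational value in $(\frac{r-1}r,\frac r{r+1}]$.

**Turán graphs.** Theorem 1(b) is attained by $T_{n,s}$ whenever $s\ge r$ and $s\mid n$.

## 5. Ordinary books: proof of Theorem 4(a)

For $\tau=1$ the claim is (2), so assume $0<\tau<1$. We first prove a statement about weighted graphs.

**Lemma 8.** *Let $r\ge3$, $0<\tau<1$, $p=1/(r+\tau)$ and $\gamma=g(r,\tau)/200$. If $y$ is a probability vector with $y^{\mathsf T}Ay\ge1-p$, then some edge $uv$ satisfies*
$$y(N(u)\cap N(v))>1-2p+\gamma .$$

*Proof.* Suppose not. Put $\theta=1/(8r^2)$. We will use the estimates
$$\frac3{4r}\le p\le\frac13,\qquad \gamma\le\frac{1-\tau}{150r^3}\le\frac\theta8 .\tag{9}$$

Let $M(v)=V(G)\setminus N(v)$, so that $v\in M(v)$. Put $a_v=y(M(v))$ and $a_{uv}=y(M(u)\cap M(v))$. Then $\sum_vy_va_v\le p$. By inclusion–exclusion and our assumption, every edge $uv$ satisfies
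$$0\le a_{uv}\le a_u+a_v-2p+\gamma.\tag{10}$$

*Step 1: every vertex has $a_v\ge p-2\gamma$.* Let $v$ minimize $a_v$, and write $a_v=p-\delta$ with $\delta\ge0$. By (10), every neighbour $u$ of $v$ has $a_u\ge p+\delta-\gamma$. Therefore
$$0\ge\sum_uy_u(a_u-p)\ge(1-a_v)(\delta-\gamma)-a_v\delta .$$
As $a_v\le\frac13$, this gives $\delta\le\frac{1-a_v}{1-2a_v}\gamma\le2\gamma$.

Now define $\varepsilon_v=a_v-p+2\gamma$ for every vertex $v$. Then
$$\varepsilon_v\ge0,\qquad\sum_vy_v\varepsilon_v\le2\gamma,\qquad a_{uv}\le\varepsilon_u+\varepsilon_v\ \text{ for every edge }uv.\tag{11}$$

*Step 2: the set $L=\{v:\varepsilon_v\le\theta\}$ contains no $K_{r+1}$.* Otherwise choose an $(r+1)$-clique $Q\subseteq L$ minimizing $\varepsilon(Q)$. Bonferroni's inequality and (11) give
$$1\ge\sum_{v\in Q}a_v-\sum_{\{u,v\}\subseteq Q}a_{uv}\ge(r+1)(p-2\gamma)-(r-1)\varepsilon(Q).$$
Since $(r+1)p-1=(1-\tau)p$, it follows from (9) that
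$$(r-1)\varepsilon(Q)\ge(1-\tau)p-2(r+1)\gamma\ge\frac{1-\tau}{2r}.$$

For $v\in Q$, let $C_v=M(v)\cap N(Q-v)$. These sets are pairwise disjoint, and
$$y(C_v)\ge a_v-\sum_{u\in Q-v}a_{uv}\ge p-2\gamma-2r\theta\ge\frac1{4r}.$$
Every $w\in C_v$ has $\varepsilon_w\ge\varepsilon_v$. Otherwise $w\in L$, and $Q-v+w$ contradicts the choice of $Q$. Hence
$$2\gamma\ge\sum_{v\in Q}y(C_v)\,\varepsilon_v\ge\frac{\varepsilon(Q)}{4r}\ge\frac{1-\tau}{8r^3},$$
contradicting (9).

*Step 3: counting non-adjacent pairs.* Let $s=1-y(L)$. By (11) and (9),
$$s\le2\gamma/\theta=16r^2\gamma\le\tfrac14 .$$
Give each ordered non-adjacent pair $(u,v)$, including those with $u=v$, the weight $y_uy_v$. The total weight is at most $p$.

By Step 2 and the Motzkin–Straus theorem, the pairs inside $L$ have weight at least $(1-s)^2/r\ge(1-2s)/r$. The remaining pairs have weight at least
$$2\sum_{v\notin L}y_va_v-s^2\ \ge\ 2s(p-2\gamma+\theta)-s^2\ \ge\ 2sp+s\theta-s^2 .$$
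Add these bounds and use $\frac1r-p=\frac{\tau p}r\ge\frac{3\tau}{4r^2}$. This gives
$$s^2\ge(1-2s)\Big(\frac1r-p\Big)+s\theta\ge\frac\tau{4r^2}+\frac s{8r^2}.$$
Thus $s\ge\sqrt\tau/(2r)>0$, and hence also $s\ge1/(8r^2)$. Therefore
$$\sqrt\tau+\frac1r\le10rs\le160r^3\gamma\le\frac45\Big(\sqrt\tau+\frac1r\Big),$$
a contradiction. $\square$

**Proof of Theorem 4(a).** Write $\beta=\operatorname{bk}(G)=2\lambda-\nu+\eta\nu$. By (2), $\eta\ge0$. We must show that $\eta\ge g/2000$. Since $g<1$, we may assume $\eta\le1/80$.

Let $x\ge0$ be an eigenvector for $\lambda$ whose largest entry is $x_{v^*}=1$. We first show that $\|x\|_2^2\ge(1-8\eta)\nu$.

Choose an edge $ab$ maximizing $x_a+x_b$, and call this maximum $2h$; thus $h\le1$. Every common neighbour $w$ of $a$ and $b$ has $x_w\le\min\{x_a,x_b\}\le h$. Hence
$$2\lambda h=x(N(a))+x(N(b))\le\|x\|_1+\beta h,$$
that is,
$$\|x\|_1\ge(1-\eta)\nu h.\tag{12}$$
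Since $\sum_{uv\in E(G)}(x_u+x_v)=\lambda\|x\|_1$ and $2m\le\lambda\nu$, we obtain
$$\sum_{uv\in E(G)}(2h-x_u-x_v)=2mh-\lambda\|x\|_1\le\eta\lambda\nu h\le\eta\lambda\nu.\tag{13}$$

All terms of this sum are nonnegative. Each neighbour $u$ of $v^*$ has $x_u\le2h-1$, so each edge inside $N(v^*)$ contributes at least $2(1-h)$. If there are $t$ such edges, then
$$\lambda^2=\sum_{u\in N(v^*)}\lambda x_u\le\sum_{u\in N(v^*)}d(u)\le m+t .$$
So $t\ge\lambda^2-\lambda\nu/2\ge\lambda\nu/6$, and (13) gives $1-h\le3\eta$. By (12), $\|x\|_1\ge(1-4\eta)\nu$.

All entries of $x$ lie in $[0,1]$, so $x_ux_v\ge x_u+x_v-1$. Therefore
$$\lambda\|x\|_2^2=2\sum_{uv\in E(G)}x_ux_v\ge2\lambda\|x\|_1-2m\ge(1-8\eta)\lambda\nu,$$
as claimed.

Following Nikiforov [11], put $y_v=x_v^2/\|x\|_2^2$. By the Cauchy–Schwarz inequality,
$$y^{\mathsf T}Ay\ge\frac{\lambda^2}{2m}\ge\frac\lambda\nu=1-p .$$
Every entry of $y$ is at most $1/((1-8\eta)\nu)$. So every edge $uv$ satisfies
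$$y(N(u)\cap N(v))\le\frac{\beta}{(1-8\eta)\nu}=\frac{1-2p+\eta}{1-8\eta}\le1-2p+10\eta .$$
Lemma 8 now gives $10\eta>g/200$. $\square$

## 6. The matching construction

Fix $r\ge3$, $a,t>0$ and $q\in[0,1)$, and let $k\to\infty$. Take a complete $r$-partite graph with parts of size $\lfloor ak\rfloor$. Add an independent set of $\lfloor tk\rfloor$ new vertices, and join each new vertex to each old vertex independently with probability $1-q$. By Chernoff's inequality and a union bound over pairs of vertices, with probability tending to $1$,
$$\begin{aligned}n&=(ra+t+o(1))\,k,\\ n^2-2m&=(ra^2+t^2+2rqat+o(1))\,k^2,\\ \operatorname{bk}&=\big(\max\{(r-2)a+(1-q)^2t,\ (r-1)(1-q)a\}+o(1)\big)\,k.\end{aligned}\tag{14}$$
The two terms in the maximum come from old–old edges and old–new edges, respectively.

**Proof of Proposition 5.** Take $r=4$, $a=7$, $t=5$ and $q=0.17$. By (14),
$$\frac{2m}{n^2}\to\frac{820.4}{1089}>0.7533>\frac{64}{85}=\frac45\cdot\frac{16}{17},$$
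whereas
$$\frac{\operatorname{bk}}n\to\frac{\max\{17.4445,\ 17.43\}}{33}<0.5287<\frac9{17}=\frac35\cdot\frac{15}{17}.\qquad\square$$

**Proof of Theorem 4(b).** It suffices to find graphs with
$$2m\ge(1-p-o(1))n^2,\qquad\operatorname{bk}\le(1-2p+144g+o(1))n .$$
Such graphs have $\lambda\ge(1-p-o(1))n$. Adding isolated vertices then gives $\lambda=(1-p+o(1))n$ and preserves the bound on the booksize.

For $r\le5$, take $T_{n,r+1}$. Its value of $\operatorname{bk}/n-(1-2p)$ tends to
$$2p-\frac2{r+1}\le\frac{2(1-\tau)}{r^2}\le2r^2g\le50g .$$

For $r\ge6$, use (14) with $a=1$, $t\in(0,1)$ and
$$q=\frac{1-t}{r-1-2t}\le\frac{1-t}{r-3}\le\frac{2(1-t)}r .$$
Put $\ell=r+t$. The limit of $1-2m/n^2$ is $(r+t^2+2rqt)/\ell^2$. This expression is continuous in $t$, and it equals $1/r$ at $t=0$ and $1/(r+1)$ at $t=1$. Choose $t\in(0,1)$ for which it equals $p$. Using $(r-1-2t)q=1-t$, this equation becomes
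$$p\ell=1+qt+\frac{qt(1+t)}\ell.\tag{15}$$

Also $(r-1)(1-q)=r-2+(1-2q)t$, so the first term in the maximum in (14) is the larger. Hence $\operatorname{bk}/n\to1-(2+2qt-q^2t)/\ell$. By (15),
$$\lim\frac{\operatorname{bk}}n-(1-2p)=\frac{2qt(1+t)}{\ell^2}+\frac{q^2t}\ell\le\frac{12\,t(1-t)}{r^3}.\tag{16}$$

It remains to compare $t$ with $\tau$. Multiplying (15) by $r+\tau=1/p$ gives
$$t-\tau=(r+\tau)\,qt\Big(1+\frac{1+t}\ell\Big).$$
So $t\ge\tau$ and $r+\tau\le\ell$. Consequently
$$t-\tau\le qt(\ell+1+t)\le t(1-t)\,\frac{r+3}{r-3}\le t-t^2+\frac{12t}r .$$
Thus $t^2\le\tau+12t/r$, which gives $t\le\sqrt\tau+12/r$. Since also $1-t\le1-\tau$, the right side of (16) is at most $144g$. $\square$
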